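\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SY}{\mathcal{SY}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\La}{\Lambda}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\KM}{\mathbf{K}(\Lambda\text{\rm -Mod})}
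\newcommand{\KI}{\mathbf{K}(\Lambda\text{\rm -Inj})}
\newcommand{\Kac}{\mathbf{K}_{\rm ac}(\Lambda\text{\rm -Inj})}
\newcommand{\DM}{\mathbf{D}(\Lambda\text{\rm -Mod})}
\newcommand{\Dp}{\mathbf{D}^{+}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\rprod}{\mathop{\widetilde{\prod}}\nolimits}
\newcommand{\totimes}{\mathbin{\widetilde{\otimes}}}

\begin{document}

\title[The stabilization functor on unbounded complexes]{The stabilization functor and the singular Yoneda category on unbounded complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a noetherian ring with a semisimple artinian subring, Chen and Wang compared Krause's stabilization functor with a Hom functor of the singular Yoneda dg category. The two agree on bounded below complexes and over Gorenstein rings. We show that an explicit dg subcategory computes the stabilization functor on all complexes, and we determine the rings for which the original comparison is an isomorphism. If the ring is commutative, excellent and of finite Krull dimension, the comparison is an isomorphism at a complex precisely when the local cohomology of that complex along the non-Gorenstein locus is bounded below.
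\end{abstract}

\maketitle

\section{Introduction}

The singularity category $\mathbf{D}_{\rm sg}(\La)$ of a left noetherian ring $\La$ is obtained from the bounded derived category of finitely generated modules by annihilating the perfect complexes \cite{Buc,Orl}. Krause \cite{Kra} identifies it, up to direct summands, with the category of compact objects in $\Kac$, the homotopy category of acyclic complexes of injective modules. The identification is induced by the \emph{stabilization functor}
$$\bS=\bar{\bf a}{\bf i}\colon \DM\longrightarrow \Kac,$$
which is defined on the whole unbounded derived category. Here, ${\bf i}$ takes dg-injective resolutions, and $\bar{\bf a}$ is left adjoint to the inclusion of $\Kac$ into $\KI$. The existence of $\bar{\bf a}$ is proved by abstract methods, both in \cite{Kra} and in the recent generalization \cite{MY}.

Suppose that $\La$ contains a semisimple artinian subring $E$. The $E$-relative bar resolution gives rise to the Yoneda dg category $\Y$ and the singular Yoneda dg category $\SY$; see \cite{CW1,CW3}. In \cite{CW2}, Chen and Wang show that $\Y(\La,-)\simeq{\bf i}$ and construct a natural transformation
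$$c\colon \bS\longrightarrow \SY(\La,-).$$
Their main theorem says that $c_X$ is an isomorphism if $X$ is cohomologically bounded below or if $\La$ is Gorenstein. In \cite[Proposition~8.2(2)]{CW2}, the Gorenstein hypothesis is relaxed to the following one:
\begin{equation}\label{equ:G}
\text{for each finitely generated module $M$, we have $\Ext^n_\La(M,\La)=0$ for $n\gg0$.}
\end{equation}
They also describe $\bS(X)$ as a mapping cone for every $X$ \cite[Theorem~7.5]{CW2}. Two points are left open there: no description of $\bar{\bf a}$ is obtained, and the two functors are suspected, but not shown, to differ in general; see \cite[Remarks~7.6 and~8.3]{CW2}. We know of no later work on the comparison.

We settle both points, and go on to ask for which individual complexes $c_X$ is invertible. The Hom complexes of $\Y$ are infinite products. Replacing them by direct sums leads to a dg subcategory $\SY^\oplus\subseteq\SY$ with the same objects. Our results are collected in the following theorem, whose three parts are proved in Sections~\ref{sec:sum}, \ref{sec:defect} and~\ref{sec:comm}, respectively.

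\begin{main}
Suppose that $\La$ is left noetherian and contains a semisimple artinian subring~$E$.
\begin{enumerate}
\item The functor $\SY^\oplus(\La,-)\colon\KM\to\Kac$ is left adjoint to the inclusion. Hence it restricts to $\bar{\bf a}$, and for every complex $X$ there is a natural isomorphism
$$\bS(X)\simeq\SY^\oplus(\La,\Y(\La,X)).$$
If $X$ is dg-injective, $c_X$ is identified with the inclusion $\SY^\oplus(\La,X)\subseteq\SY(\La,X)$.
\item The functors $\bS$ and $\SY(\La,-)$ are isomorphic if and only if $c$ is an isomorphism, if and only if \eqref{equ:G} holds.
\item Assume that $\La$ is commutative, excellent and of finite Krull dimension, and let $Z\subseteq\Spec\La$ be its non-Gorenstein locus. Then, for an arbitrary complex $X$, the morphism $c_X$ is an isomorphism if and only if the local cohomology $H^i_Z(X)$ vanishes for $i\ll0$.
\end{enumerate}
\end{main}

The inclusion in (1) is an equality when $X$ is bounded below, so (1) extends the bounded below case of the theorem of Chen and Wang to all complexes. In (2), the new assertion is the necessity of \eqref{equ:G}, which confirms their suspicion. Part (3) is the most substantial result. It applies to every commutative algebra essentially of finite type over a field and to every complete local ring containing a field. The two cases in the main theorem of \cite{CW2} are its extremes: either $X$ itself is bounded below, or $Z$ is empty. For a non-Gorenstein local ring as in (3) and complexes with finitely generated cohomology, it shows that their boundedness hypothesis is necessary; see Corollary~\ref{cor:fg}.

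Our tool for (2) and (3) is a complex $\Delta(N,X)$, whose acyclicity for all $N=\mathbf{R}\Hom_\La(M,\La)$ with $M$ finitely generated is equivalent to the invertibility of $c_X$; see Theorem~\ref{thm:defect}. This criterion holds for all the rings in (1), although we translate it into a condition on supports only for those in (3). The main difficulty in (3) is to obtain a bound that is uniform over the prime ideals. It is overcome by a diagonal argument on towers in Proposition~\ref{prop:uniform}.

Several ideas are borrowed. That direct sum totalizations of injective resolutions compute the reflection into $\KI$ is due to Positselski \cite[Section~3.7]{Pos}. Products modulo sums are taken from Tate--Vogel homology \cite{Goi}. Proposition~\ref{prop:uniform} is inspired by Emmanouil's description of the Mittag-Leffler condition through $\Lim^1$ of direct sums \cite{Emm}.

Section~\ref{sec:pre} recalls what we need from \cite{CW2}, and Section~\ref{sec:sum} treats $\SY^\oplus$. The complex $\Delta(N,X)$ is introduced in Section~\ref{sec:defect} and analysed by means of towers in Section~\ref{sec:tower}. Section~\ref{sec:comm} completes the comparison for commutative rings.

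In what follows, $\La$ is a ring with a fixed unital semisimple artinian subring $E$. The symbols $\otimes$ and $\Hom$ without subscript refer to $E$. Modules are left modules unless stated otherwise, and differentials raise degrees. We write $X\in\Dp$ if $H^i(X)=0$ for $i\ll0$.

\section{The singular Yoneda dg category and the comparison morphism}\label{sec:pre}

In this section, we fix notation and state the results of \cite{CW2} that will be used.

\subsection{The two dg categories}
Put $\bar\La=\La/E$, and let $s\bar\La$ be its copy in degree $-1$. The normalized bar resolution of $\La$ is $\mathbb{B}=\bigoplus_{q\geq0}\La\otimes(s\bar\La)^{\otimes q}\otimes\La$. The terms with $q\leq p$ form a subcomplex $\mathbb{B}_{\leq p}$. For a complex $X$ of $\La$-modules, we set
$$B_p(X)=\mathbb{B}_{\leq p}\otimes_\La X.$$
The inclusion $B_{p-1}(X)\subseteq B_p(X)$ splits in each degree, with quotient $\La\otimes(s\bar\La)^{\otimes p}\otimes X$. Since $E$ is semisimple, $B_p(X)$ has projective components and $-\otimes_\La B_p(X)$ preserves quasi-isomorphisms. If $X$ is a module, $\mathbb{B}\otimes_\La X$ is a projective resolution of $X$.

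The objects of $\Y$ are the complexes of $\La$-modules, and
$$\Y(X,Y)=\prod_{p\geq0}\Y_p(X,Y)\simeq\Hom_\La(\mathbb{B}\otimes_\La X,Y),\qquad \Y_p(X,Y)=\Hom((s\bar\La)^{\otimes p}\otimes X,Y).$$
The differential $\delta$ and the composition $\odot$ satisfy $\delta(\Y_p)\subseteq\Y_p\oplus\Y_{p+1}$ and $\Y_q\odot\Y_p\subseteq\Y_{p+q}$. For $g\in\Y_0$ we have $g\odot f=g\circ f$. An $E$-linear cochain map $g$ satisfies
\begin{equation}\label{equ:delta}
\delta(g)(s\bar a\otimes x)=g(ax)-ag(x).
\end{equation}
Right multiplication on the first entry makes $\Y(\La,X)$ a complex of $\La$-modules. The map
$$\eta_X\colon X\longrightarrow\Y(\La,X),\qquad x\longmapsto(a\mapsto ax)\in\Y_0(\La,X),$$
is a dg-injective resolution; see \cite[Section~3]{CW2}.

Let $\Omega X=s\bar\La\otimes X$, with the action $b(s\bar a\otimes x)=s\overline{ba}\otimes x-s\bar b\otimes ax$. This defines a dg endofunctor $\Omega$ of $\Y$ that preserves each $\Y_p$. The identity of $s\bar\La\otimes X$ is a closed morphism $\theta_X\in\Y_1(X,\Omega X)$ of degree zero. The Hom complexes of $\SY$ are
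$$\SY(X,Y)=\colim_p\Y(X,\Omega^pY),$$
with transition maps $\theta_{\Omega^pY}\odot-$. Writing $[f;p]$ for the class of $f\in\Y(X,\Omega^pY)$, the composite of $[f;p]$ and $[g;q]$ is $[\Omega^p(g)\odot f;p+q]$; see \cite[Sections~5 and~6]{CW2}.

\subsection{The comparison morphism}
Let $\La$ be left noetherian. Then $\SY(\La,X)$ lies in $\Kac$. The morphism $c_X$ is the unique one in $\KI$ through which the map $f\mapsto[f;0]$ factors along the unit $\Y(\La,X)\to\bar{\bf a}\Y(\La,X)=\bS(X)$.

Set $J=\Y(\La,\La)$, a complex of bimodules. By \cite[Section~4]{CW2}, there are cochain maps $\epsilon_W\colon J\otimes_\La W\to\Y(\La,W)$, natural in the complex $W$, with $\epsilon_W\circ(\eta_\La\otimes_\La W)=\eta_W$. By \cite[Theorem~8.1]{CW2}, there is an exact triangle in $\Kac$
\begin{equation}\label{tri:CW}
D(X)\longrightarrow\bS(X)\xrightarrow{\ c_X\ }\SY(\La,X)\longrightarrow\Sigma D(X),\qquad D(X)=\colim_p\Cone(\epsilon_{B_p(X)}).
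\end{equation}

We will detect contractibility by a familiar test.

\begin{lem}\label{lem:test}
A complex $I$ of injective modules is contractible if and only if $\Hom_\La(M,I)$ is acyclic for every finitely generated module $M$.
\end{lem}

\begin{proof}
Assume the latter condition. The case $M=\La$ shows that $I$ is acyclic. Hence $\Ext^1_\La(M,Z^n(I))\simeq H^{n+1}\Hom_\La(M,I)=0$. By Baer's criterion, all the cocycle modules $Z^n(I)$ are injective, so $I$ is contractible. The converse is clear.
\end{proof}

\section{An explicit left adjoint}\label{sec:sum}

In this section, we describe $\bar{\bf a}$ together with its unit, and deduce a formula for $\bS$.

\begin{defn}
For complexes $X$ and $Y$, we set
$$\Y^\oplus(X,Y)=\bigoplus_{p\geq0}\Y_p(X,Y)\quad\text{and}\quad\SY^\oplus(X,Y)=\colim_p\Y^\oplus(X,\Omega^pY).$$
\end{defn}

The first formula defines a dg subcategory of $\Y$ that is stable under $\Omega$ and contains each $\theta_X$. So the second one defines a dg subcategory of $\SY$. In degree $j$, the graded module $\Y_p(\La,X)$ only involves $X^{j-p}$. Consequently,
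\begin{equation}\label{equ:union}
\Y^\oplus(\La,X)=\bigcup_{n\geq0}\Y(\La,X^{\geq-n}),
\end{equation}
where $X^{\geq-n}\subseteq X$ is the brutal truncation. In particular, $\SY^\oplus(\La,X)=\SY(\La,X)$ if $X^i=0$ for $i\ll0$.

Let $I$ be a complex of injective modules. We call a cochain map $f$ an \emph{$I$-equivalence} if $\Hom_\La(f,I)$ is a quasi-isomorphism. A colimit of a sequence of $I$-equivalences is an $I$-equivalence. Indeed, if $C_n$ are their cones, then $\Hom_\La(\bigoplus C_n,I)$ is acyclic, and $\Hom_\La(-,I)$ preserves the exactness of $0\to\bigoplus C_n\to\bigoplus C_n\to\colim C_n\to0$.

The next lemma is an instance of Positselski's construction \cite[Section~3.7]{Pos}.

\begin{lem}\label{lem:eta}
The map $\eta_X\colon X\to\Y^\oplus(\La,X)$ is a quasi-isomorphism, and it is an $I$-equivalence for every complex $I$ of injective modules.
\end{lem}

\begin{proof}
By \eqref{equ:union}, it is the colimit of the maps $\eta_{X^{\geq-n}}$. Their cones are acyclic and bounded below. Any cochain map from such a complex to a complex of injective modules is null-homotopic, by the usual inductive construction of a homotopy. Both assertions pass to the colimit.
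\end{proof}

\begin{lem}\label{lem:theta}
Let $F$ be either $\Y(\La,-)$ or $\Y^\oplus(\La,-)$, and let $\mu\colon\La\otimes X\to X$ be the action map. Up to the sign of an arrow, there is an exact triangle in $\KM$
$$F(\La\otimes X)\xrightarrow{F(\mu)}F(X)\xrightarrow{F(\theta_X)}F(\Omega X)\longrightarrow\Sigma F(\La\otimes X).$$
\end{lem}

\begin{proof}
The formula $\iota(s\bar a\otimes x)=a\otimes x-1\otimes ax$ defines a closed $\La$-linear map $\iota\colon\Omega X\to\La\otimes X$ of degree one. It identifies $\Sigma^{-1}\Omega X$ with the kernel of $\mu$. The $E$-linear cochain map $\sigma(x)=1\otimes x$ is a section of $\mu$. We obtain an exact sequence of complexes
$$0\longrightarrow\Sigma^{-1}F(\Omega X)\xrightarrow{F(\iota)}F(\La\otimes X)\xrightarrow{F(\mu)}F(X)\longrightarrow0,$$
for which $F(\sigma)$ is a graded $\La$-linear section. By \eqref{equ:delta}, we have $\delta(\sigma)=-\iota\odot\theta_X$. Since $F$ is a dg functor, the differential of $F(\sigma)$ is $-F(\iota)\circ F(\theta_X)$. So the connecting morphism of the sequence is $\pm F(\theta_X)$.
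\end{proof}

Consider the natural cochain map
$$\nu_X\colon X\longrightarrow\SY^\oplus(\La,X),\qquad x\longmapsto[\eta_X(x);0].$$

\begin{thm}\label{thm:adjoint}
For every complex $X$, the complex $\SY^\oplus(\La,X)$ is acyclic, and $\nu_X$ is an $I$-equivalence for each acyclic complex $I$ of injective modules. If $\La$ is left noetherian, then $\SY^\oplus(\La,-)$ is left adjoint to the inclusion $\Kac\to\KM$, with unit $\nu$.
\end{thm}

\begin{proof}
Write $F=\Y^\oplus(\La,-)$. The map $\mu$ is surjective on cohomology, because it has the section $\sigma$. By Lemma~\ref{lem:eta}, so is $F(\mu)$. By Lemma~\ref{lem:theta}, $F(\theta_X)$ is zero on cohomology. Applying this to each $\Omega^pX$, we see that $\colim_pF(\Omega^pX)$ is acyclic.

Let $I$ be an acyclic complex of injective modules. Lemma~\ref{lem:eta} gives a quasi-isomorphism
$$\Hom_\La(F(\La\otimes X),I)\longrightarrow\Hom_\La(\La\otimes X,I)=\Hom(X,I).$$
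The target is acyclic, as $I$ is contractible over $E$. By Lemma~\ref{lem:theta}, $F(\theta_X)$ is an $I$-equivalence for every $X$. Hence so are the composites $X\to F(X)\to F(\Omega^pX)$ and their colimit $\nu_X$.

The components of $F(X)$ are direct sums of direct summands of the components of $\Y(\La,X)$. Over a left noetherian ring, injective modules are closed under direct sums and direct limits. In that case $\SY^\oplus(\La,X)$ lies in $\Kac$, and $H^0\Hom_\La(\nu_X,I)$ is the adjunction isomorphism.
\end{proof}

\begin{cor}\label{cor:S}
Let $\La$ be left noetherian. Then $\bar{\bf a}$ is the restriction of $\SY^\oplus(\La,-)$ to $\KI$, and $\bS\simeq\SY^\oplus(\La,\Y(\La,-))$ on $\DM$. For a dg-injective complex $X$, the morphism $c_X$ is identified with the inclusion $\SY^\oplus(\La,X)\subseteq\SY(\La,X)$.
\end{cor}

\begin{proof}
The first statement follows from the uniqueness of adjoints. If $X$ is dg-injective, then $\eta_X\colon X\to\Y(\La,X)$ is a homotopy equivalence, which identifies $\SY^\oplus(\La,X)$ with $\bS(X)$. The inclusion and $c_X$ then have the same composite with the unit $\nu_X$, so they are equal in $\KI$.
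\end{proof}

\begin{rem}
No such description by a dg functor on complexes exists for all noetherian rings. Let $\La$ be a non-regular commutative noetherian local ring containing no field. Its residue field $k$ has a characteristic $\ell>0$, and $\ell\neq0$ in $\La$. An additive functor from complexes to complexes of injective modules sends $k$ to a complex $I$ annihilated by $\ell$. The injective hull of $k$ is faithful, so $\Hom_\La(k,I)=0$. However, $H^0\Hom_\La(k,\bS(k))$ is the endomorphism ring of $k$ in $\mathbf{D}_{\rm sg}(\La)$ by \cite[Lemma~2.1 and Corollary~5.4]{Kra}, and this ring is nonzero.
\end{rem}

\section{The defect complex}\label{sec:defect}

In this section, we compute the failure of $c_X$ to be invertible. The ring $\La$ is assumed to be left noetherian.

For a sequence $(A_n)_{n\geq n_0}$ of abelian groups or complexes, put $\rprod_nA_n=\prod_nA_n/\bigoplus_nA_n$. This construction is exact and ignores finitely many terms. For abelian groups, it vanishes precisely when $A_n=0$ for $n\gg0$. Given a bounded below complex $N$ of right $\La$-modules and a complex $W$, let $N\totimes_\La W$ be the product totalization of their tensor product modulo the direct sum totalization; compare \cite{Goi}. Its component of degree $j$ is $\rprod_nN^n\otimes_\La W^{j-n}$.

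\begin{defn}
Set $\Delta_p(N,X)=N\totimes_\La B_p(X)$. These complexes form an ascending chain. Their union $\Delta(N,X)$ is called the \emph{defect complex} of $N$ and $X$.
\end{defn}

\begin{prop}\label{prop:ss}
There is a natural convergent spectral sequence
$$\mathsf{E}^2_{p,t}=\rprod_n\Tor_p^\La(H^n(N),H^{t-n}(X))\Longrightarrow H^{t-p}\Delta(N,X).$$
\end{prop}

\begin{proof}
The filtration by the $\Delta_p(N,X)$ is exhaustive and starts with $\Delta_{-1}=0$. So its spectral sequence converges \cite[Theorem~5.5.1]{Wei}. The $p$-th quotient is $N\totimes_E((s\bar\La)^{\otimes p}\otimes X)$. Over $E$, both $N$ and $X$ are homotopy equivalent to their cohomology, and $\totimes_E$ respects homotopies. Hence the cohomology of this quotient in degree $t-p$ is
$$\mathsf{E}^1_{p,t}=\rprod_nH^n(N)\otimes\bar\La^{\otimes p}\otimes H^{t-n}(X).$$
Each class is represented by a sequence of elements of $Z^n(N)\otimes\bar\La^{\otimes p}\otimes Z^{t-n}(X)$. On such a sequence, the differential of $\Delta(N,X)$ acts termwise as the bar differential, up to sign. The bar complex computes $\Tor^\La$, and $\rprod$ is exact.
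\end{proof}

As $E$ is semisimple, $\Delta$ is exact in each variable. It commutes with shifts and cones, and preserves quasi-isomorphisms by Proposition~\ref{prop:ss}. So in each variable it is a triangle functor on the derived category. In particular, when one variable is fixed, the acyclicity of $\Delta(N,X)$ defines a thick subcategory in the other one.

For a finitely generated module $M$, choose a resolution $P\to M$ by finitely generated projective modules and set $M^\dagger=\Hom_\La(P,\La)$. Thus $H^n(M^\dagger)=\Ext^n_\La(M,\La)$.

\begin{thm}\label{thm:defect}
For every complex $X$ and every finitely generated module $M$, the complexes $\Hom_\La(M,D(X))$ and $\Delta(M^\dagger,X)$ are quasi-isomorphic. Consequently, $c_X$ is an isomorphism if and only if $\Delta(M^\dagger,X)$ is acyclic for all such $M$.
\end{thm}

\begin{proof}
For $W=B_p(X)$, consider the following commutative diagram, which is natural in~$p$.
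\[\xymatrix{
\Hom_\La(M,J)\otimes_\La W\ar[r]\ar[d]&\Hom_\La(P,J)\otimes_\La W\ar[d]&M^\dagger\otimes_\La W\ar[l]\ar[d]\\
\Hom_\La(M,\Y(\La,W))\ar[r]&\Hom_\La(P,\Y(\La,W))&\Hom_\La(P,W)\ar[l]
}\]
The vertical arrows are the tensor evaluation maps, followed in the first two columns by the map induced by $\epsilon_W$. The horizontal arrows are induced by $P\to M$, $\eta_\La$ and $\eta_W$. They are quasi-isomorphisms, because $J$ and $\Y(\La,W)$ are dg-injective, $P$ is dg-projective, and $-\otimes_\La W$ preserves quasi-isomorphisms.

Since $M$ is finitely presented and $W$ has projective components, the upper left term is $\Hom_\La(M,J\otimes_\La W)$. So the cone of the left column is $\Hom_\La(M,\Cone(\epsilon_W))$. On the other hand, we have $\Hom_\La(P,W)^j\simeq\prod_n(M^\dagger)^n\otimes_\La W^{j-n}$. So the right column is injective with cokernel $\Delta_p(M^\dagger,X)$. The first assertion follows on passing to the colimit over $p$, with which $\Hom_\La(M,-)$ commutes. The second one follows from \eqref{tri:CW} and Lemma~\ref{lem:test}.
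\end{proof}

Together with Proposition~\ref{prop:ss}, this gives a common extension of the two parts of \cite[Proposition~8.2]{CW2}.

\begin{cor}\label{cor:Tor}
Suppose that, for each finitely generated module $M$ and all integers $p$ and $t$, we have $\Tor_p^\La(\Ext^n_\La(M,\La),H^{t-n}(X))=0$ for $n\gg0$. Then $c_X$ is an isomorphism. \qed
\end{cor}

\begin{thm}\label{thm:global}
Set $T=\bigoplus_{n\geq0}\Sigma^n\La$. The following conditions on $\La$ are equivalent:
\begin{enumerate}
\item $c$ is an isomorphism;
\item the functors $\bS$ and $\SY(\La,-)$ are isomorphic;
\item the complexes $\bS(T)$ and $\SY(\La,T)$ are homotopy equivalent;
\item the condition \eqref{equ:G} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). By Corollary~\ref{cor:Tor}, (4) implies (1).

Let $Q$ be a complex of projective modules with zero differential. Then $\mu\colon\La\otimes Q\to Q$ is a split epimorphism of complexes. So $\Omega Q$ is again of this form, and $\Y(\La,\theta_Q)$ is null-homotopic by Lemma~\ref{lem:theta}. Thus all the transition maps defining $\SY(\La,T)$ are null-homotopic. It follows that $\Hom_\La(M,\SY(\La,T))$ is acyclic for each finitely generated $M$. Now \eqref{tri:CW}, Theorem~\ref{thm:defect} and Proposition~\ref{prop:ss} yield
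$$H^0\Hom_\La(M,\bS(T))\simeq H^0\Delta(M^\dagger,T)\simeq\rprod_n\Ext^n_\La(M,\La).$$
If (3) holds, the left side vanishes, which gives (4).
\end{proof}

\begin{rem}
If $\La$ is left artinian, it suffices to test \eqref{equ:G} on the simple modules. So the two functors are isomorphic exactly when ${}_\La\La$ has finite injective dimension. For noetherian rings, the property depends on the side. Shaul \cite{Sha} constructs a two-sided noetherian algebra $A$ over a field such that ${}_AA$ has injective dimension one, while a cyclic right module $N$ has $\Ext^n_{A^{\rm op}}(N,A)\neq0$ for all $n\geq1$. By Theorem~\ref{thm:global}, the two functors are isomorphic for $A$ but not for $A^{\rm op}$.
\end{rem}

\section{Towers and uniform vanishing}\label{sec:tower}

In this section, $\La$ is commutative noetherian. We show that the acyclicity of $\Delta(N,X)$ passes to certain infinite direct sums of localizations of $N$. This needs an argument, since $\Delta(-,X)$ commutes neither with direct sums nor with localization.

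Fix a complex $X$, and denote by $\tau^{\leq-n}X\subseteq X$ its good truncation. For a bounded below complex $N$ and $p,n\geq0$, set
$$G^j_{p,n}(N)=H^j(N\otimes_\La B_p(\tau^{\leq-n}X)).$$
This is a $\La$-module via the action on $N$. For $p\leq r$ and $m\leq n$, the inclusions induce compatible $\La$-linear maps $G^j_{p,n}(N)\to G^j_{r,m}(N)$. An element and its images under these maps will be denoted by the same letter.

\begin{lem}\label{lem:milnor}
For each $j$, there is an exact sequence
$$0\longrightarrow\colim_p\Lim^1_nG^j_{p,n}(N)\longrightarrow H^j\Delta(N,X)\longrightarrow\colim_p\Lim_nG^{j+1}_{p,n}(N)\longrightarrow0.$$
\end{lem}

\begin{proof}
Fix $p$. The complexes $C_n=N\otimes_\La B_p(\tau^{\leq-n}X)$ form a descending chain of subcomplexes of $C=N\otimes_\La B_p(X)$. Write $C^j=\bigoplus_aN^a\otimes_\La B_p(X)^{j-a}$. Then $C_n^j$ contains the summands with $a>n+j+p$, and is contained in the sum of those with $a\geq n+j$. Hence $\Lim_nC_n=0$, and $\Lim_nC/C_n$ is the product totalization. The six-term exact sequence for $\Lim$ gives $\Lim^1_nC_n\simeq\Delta_p(N,X)$. In other words, we have an exact sequence of complexes
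$$0\longrightarrow\prod_nC_n\xrightarrow{\,1-{\rm shift}\,}\prod_nC_n\longrightarrow\Delta_p(N,X)\longrightarrow0,$$
natural in $p$. Take its cohomology sequence, and then the colimit over $p$.
\end{proof}

Consider the set of prime ideals
$$U(X)=\{\fq\in\Spec\La\mid X_\fq\in\Dp\}.$$
It is closed under passing to smaller primes. For $\fq\in U(X)$, fix $b(\fq)\geq0$ such that $H^i(X)_\fq=0$ for all $i\leq-b(\fq)$.

\begin{lem}\label{lem:zero}
If $\fq\in U(X)$ and $n\geq b(\fq)$, the map $G^j_{p,n}(N)_\fq\to G^j_{p+1,n}(N)_\fq$ is zero for all $j$ and $p$.
\end{lem}

\begin{proof}
Consider the filtration $F_p=N_\fq\otimes_\La B_p(\tau^{\leq-n}X)$, so that $H^j(F_p)=G^j_{p,n}(N)_\fq$. As in Proposition~\ref{prop:ss}, the second page of its spectral sequence is a direct sum of groups $\Tor^\La_p(H^a(N)_\fq,H^i(X))$ with $i\leq-n$. These groups vanish. The other terms of the derived exact couple are $D_p={\rm Im}(H^*(F_p)\to H^*(F_{p+1}))$. By exactness, all the maps $D_{p-1}\to D_p$ are bijective. Since $D_{-1}=0$, each $D_p$ is zero.
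\end{proof}

\begin{prop}\label{prop:uniform}
Assume that $\Delta(N,X)$ is acyclic. Let $L$ be a bounded complex whose components are arbitrary direct sums of modules $\La_\fq$ with $\fq\in U(X)$. Then $\Delta(N\otimes_\La L,X)$ is acyclic.
\end{prop}

\begin{proof}
Fix $j$, and write $G_{p,n}=G^j_{p,n}(N)$ and $U=U(X)$. We claim that, for each $p$, there exists $r>p$ with the following property:
\begin{equation}\label{equ:claim}
\text{for each $m$, there is $n\geq m$ such that $G_{p,n}\to(G_{r,m})_\fq$ is zero for all $\fq\in U$.}
\end{equation}

Let us first deduce the proposition. Using brutal truncations, we may assume that $L$ is a single module. It is flat, so $G^j_{p,n}(N\otimes_\La L)=G_{p,n}\otimes_\La L$. Let $I_n$ be the image of $G_{p,n}\otimes_\La L\to G_{r,n}\otimes_\La L$. By \eqref{equ:claim}, for each $m$ some transition map $I_n\to I_m$ is zero. Hence $\Lim_nI_n=0=\Lim^1_nI_n$. So the map from the $p$-th tower to the $r$-th one is zero on both $\Lim$ and $\Lim^1$. As $j$ and $p$ are arbitrary, Lemma~\ref{lem:milnor} shows that $\Delta(N\otimes_\La L,X)$ is acyclic.

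Suppose now that the claim fails for some $p$. For each $r>p$, let $m(r)$ be a value of $m$ violating \eqref{equ:claim}. We will construct a nonzero element of $\colim_r\Lim^1_nG_{r,n}$.

\emph{Step 1.} Take a sequence $r_1,r_2,\dots$ of integers greater than $p$, in which each such integer occurs infinitely often. Recursively in $l$, choose $n_l\geq m(r_l)$, $g_l\in G_{p,n_l}$ and $\fq_l\in U$ such that
$$g_l\neq0\ \text{ in }(G_{r_l,m(r_l)})_{\fq_l}\qquad\text{and}\qquad n_{l+1}>\max\{n_l,b(\fq_l)\}.$$

\emph{Step 2.} Fix $r>p$. As $i$ grows, the closures of the sets $\{\fq_l\mid l\geq i,\ r_l=r\}$ form a descending chain in the noetherian space $\Spec\La$. It stabilizes at a nonempty closed set. Let $\fp_r$ be the generic point of an irreducible component of this set. Every open neighbourhood of $\fp_r$ contains $\fq_l$ for infinitely many $l$ with $r_l=r$. Applying this to the complement of the other components, we find $l$ with $\fp_r\subseteq\fq_l$. Therefore $\fp_r\in U$. Put $a(r)=\max\{m(r),b(\fp_r)\}$.

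\emph{Step 3.} Recursively in $l$, choose $h_l\in\{0,g_l\}$ such that, whenever $n_l\geq a(r_l)$, we have
\begin{equation}\label{equ:sum}
\sum_{i\leq l,\ n_i\geq a(r_l)}h_i\neq0\quad\text{in }(G_{r_l,m(r_l)})_{\fq_l}.
\end{equation}
This is possible, since the sums resulting from the two choices differ by the nonzero element $g_l$. Define $(x_n)\in\prod_nG_{p,n}$ by $x_{n_l}=h_l$, and $x_n=0$ for all other $n$.

\emph{Step 4.} By Lemma~\ref{lem:milnor} and the hypothesis, the class of $(x_n)$ vanishes in $\Lim^1_nG_{r-1,n}$ for some $r>p$. So there are $y_n\in G_{r-1,n}$ with $x_n=y_n-y_{n+1}$ for all $n$. Write $a=a(r)$. By Lemma~\ref{lem:zero}, the image of $y_a$ in $G_{r,a}$ vanishes at $\fp_r$, and hence on an open neighbourhood of $\fp_r$. By Step~2, this neighbourhood contains some $\fq_l$ with $r_l=r$ and $n_l\geq a$. Since $n_{l+1}>b(\fq_l)$, Lemma~\ref{lem:zero} also shows that the image of $y_{n_{l+1}}$ in $G_{r,n_{l+1}}$ vanishes at $\fq_l$. Therefore
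$$\sum_{i\leq l,\ n_i\geq a}h_i=\sum_{a\leq n<n_{l+1}}x_n=y_a-y_{n_{l+1}}=0\quad\text{in }(G_{r,m(r)})_{\fq_l}.$$
This contradicts \eqref{equ:sum} and proves the claim.
\end{proof}

\section{The comparison over commutative rings}\label{sec:comm}

In this section, we determine all the complexes $X$ with $c_X$ invertible, assuming that $\La$ is commutative, excellent and of finite Krull dimension $d$.

\subsection{Residue fields and Koszul complexes}
Excellence enters only through the following two facts.
\begin{enumerate}
\item[(a)] The set $Z=\{\fq\mid\La_\fq\text{ is not Gorenstein}\}$ is closed; see \cite{GM} or \cite[Section~24]{Mat}. We write $Z=V(\fa)$.
\item[(b)] There are primes $\fp_1,\dots,\fp_u$ such that every prime $\fq$ contains some $\fp_i$ with $(\La/\fp_i)_\fq$ regular. This follows by noetherian induction, since the regular locus of each domain $\La/\fp$ is open and nonempty.
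\end{enumerate}
Denote by $k(\fq)$ the residue field at $\fq$. By \cite[Theorem~18.1]{Mat}, a noetherian local ring $R$ with residue field $k$ is Gorenstein as soon as $\Ext^n_R(k,R)=0$ for one $n>\dim R$. Thus
\begin{equation}\label{equ:Bass}
\Ext^n_{\La_\fq}(k(\fq),\La_\fq)\neq0\quad\text{for all $\fq\in Z$ and $n>d$.}
\end{equation}

For a finite sequence $\mathbf f=(f_i)$ in a commutative ring $R$, the Koszul complex $K(\mathbf f)$ and the \v{C}ech complex $\check C(\mathbf f)$ are the tensor products over $R$ of the complexes $R\xrightarrow{f_i}R$ and $R\to R[1/f_i]$, respectively, placed in degrees $0$ and $1$. For a complex $Y$ of $R$-modules, there is an exact sequence
\begin{equation}\label{equ:Cech}
0\longrightarrow Y'\longrightarrow\check C(\mathbf f)\otimes_RY\longrightarrow Y\longrightarrow0,
\end{equation}
where $Y'$ is a finite iterated extension of complexes $\Sigma^{-t}Y[1/f]$ with $t\geq1$ and $f$ in the ideal $(\mathbf f)$. Taking generators $\mathbf f$ of $\fa$, we have $\RG_ZX=\check C(\mathbf f)\otimes_\La X$ and $H^i_Z(X)=H^i(\RG_ZX)$. For a prime $\fq$, let $K_\fq$ be the Koszul complex over $\La_\fq$ on a minimal generating sequence of $\fq\La_\fq$.

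The first lemma belongs to the theory of depth for unbounded complexes of Foxby and Iyengar \cite{FI}. We include a proof.

\begin{lem}\label{lem:depth}
Let $\fq$ be a prime and $b$ an integer. If $H^i(K_\fp\otimes_\La X)=0$ for all $i<b$ and all primes $\fp\subseteq\fq$, then $H^i(X_\fq)=0$ for all $i<b$.
\end{lem}

\begin{proof}
Write $K_\fq=K(\mathbf f)$. In the homotopy category, the Koszul complex on the powers $f_i^t$ is an iterated extension of copies of $K(\mathbf f)$. The colimit of these complexes is $\check C(\mathbf f)$. So $\check C(\mathbf f)\otimes_{\La_\fq}X_\fq$ has no cohomology below degree $b$. By induction on the height of $\fq$, the same holds for $X_\fp$ with $\fp\subsetneq\fq$, and hence for $X_\fq[1/f]$ with $f\in\fq\La_\fq$. In \eqref{equ:Cech} with $Y=X_\fq$, the complex $Y'$ therefore has no cohomology below degree $b+1$. The long exact sequence gives the assertion.
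\end{proof}

For a bounded complex $L$, set $\langle L\rangle=\bigoplus_{n>d}\Sigma^{-n}L$. Since $L$ is bounded, we have
\begin{equation}\label{equ:angle}
\Delta(\langle L\rangle,X)=\colim_p\rprod_n\Sigma^{-n}(L\otimes_\La B_p(X)).
\end{equation}
We call a module $V$ \emph{$X$-negligible} if $\Delta(\langle V\rangle,X)$ is acyclic. Such modules are closed under finite direct sums and direct summands.

\begin{lem}\label{lem:flat}
Let $L$ be a bounded complex of flat modules whose cohomology modules are $X$-negligible. Then $L\otimes_\La X\in\Dp$.
\end{lem}

\begin{proof}
Using good truncations of $L$, we see that $\Delta(\langle L\rangle,X)$ is acyclic. By \eqref{equ:angle}, the augmentations $B_p(X)\to X$ induce a map
$$\Delta(\langle L\rangle,X)\longrightarrow\rprod_n\Sigma^{-n}(L\otimes_\La X).$$
This map is a quasi-isomorphism for every bounded complex $L$ of flat modules. Indeed, brutal truncations reduce this to a single flat module. Then the second page in Proposition~\ref{prop:ss} is concentrated in $p=0$, and the map induces the identity of $\mathsf E^2_{0,t}=\rprod_nL\otimes_\La H^{t-n}(X)$. For the given $L$, we conclude that $\rprod_nH^{-n}(L\otimes_\La X)=0$.
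\end{proof}

We first obtain a bound at each individual prime of $Z$.

\begin{prop}\label{prop:point}
If $c_X$ is an isomorphism, then $K_\fq\otimes_\La X\in\Dp$ for each $\fq\in Z$.
\end{prop}

\begin{proof}
Put $A=\La/\fq$ and $k=k(\fq)$. The cohomology modules of $K_\fq$ are finite dimensional over $k$. By Lemma~\ref{lem:flat}, it suffices to show that $k$ is $X$-negligible.

Let $I$ be an injective resolution of $\La$. Then $N=\Hom_\La(A,I)$ is a complex of $A$-modules that is isomorphic to $A^\dagger$ in $\DM$. By Theorem~\ref{thm:defect}, $\Delta(N,X)$ is acyclic. For each $n>d$, \eqref{equ:Bass} provides a cocycle $z_n\in N^n$ with nonzero class in $H^n(N_\fq)$. Choose a $k$-linear form on $N^n_\fq$ that vanishes on coboundaries and sends $z_n$ to $1$. These choices factor the inclusion $\langle A\rangle\to\langle k\rangle$ through $N$. So the inclusion induces zero on $H^*\Delta(-,X)$.

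By \eqref{equ:angle}, a class in $H^j\Delta(\langle k\rangle,X)$ is represented, for some $p$, by a sequence of elements
$$y_n\in H^{j-n}(k\otimes_\La B_p(X))=H^{j-n}(A\otimes_\La B_p(X))_\fq.$$
Choose $f_n\in\La\setminus\fq$ such that $f_ny_n$ comes from $H^{j-n}(A\otimes_\La B_p(X))$. By the previous paragraph, the class of $(f_ny_n)$ is zero. But multiplication by $f_n$ on the $n$-th summand, for all $n$, is an automorphism of $\langle k\rangle$. So the class of $(y_n)$ is zero as well.
\end{proof}

Next, we make the bound uniform on $U(X)\cap Z$. The use of (b) is modelled on the construction of generators for module categories from regular loci; compare \cite{IT}.

\begin{prop}\label{prop:bound}
If $c_X$ is an isomorphism, there is an integer $b$ such that $H^i(K_\fq\otimes_\La X)=0$ for all $i<b$ and all $\fq\in U(X)\cap Z$.
\end{prop}

\begin{proof}
In this proof, $\fq$ runs through $U(X)\cap Z$. With the primes in (b), put $N=\bigoplus_{i=1}^u(\La/\fp_i)^\dagger$. By Theorem~\ref{thm:defect}, $\Delta(N,X)$ is acyclic.

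For each $\fq$, choose $\fp_i\subseteq\fq$ with $(\La/\fp_i)_\fq$ regular. Lift a regular system of parameters of this ring to a sequence in $\La_\fq$, and let $L_\fq$ be the Koszul complex over $\La_\fq$ on that sequence. It is concentrated in degrees $0,\dots,d$. The tensor product of its $\La_\fq$-dual with $(\La/\fp_i)_\fq$ is a resolution of $k(\fq)$. Hence, in $\DM$, we have
$$(\La/\fp_i)^\dagger\otimes_\La L_\fq\simeq\mathbf R\Hom_{\La_\fq}(k(\fq),\La_\fq).$$
The right side is represented by a complex of $k(\fq)$-vector spaces. By \eqref{equ:Bass}, it has $\langle k(\fq)\rangle$ as a direct summand.

Taking countably many copies of each term, set $L=\bigoplus_\fq L_\fq^{(\mathbb N)}$ and $V=\bigoplus_\fq k(\fq)^{(\mathbb N)}$. Then $\langle V\rangle$ is a direct summand of $N\otimes_\La L$ in the derived category. By Proposition~\ref{prop:uniform}, $\Delta(N\otimes_\La L,X)$ is acyclic. Thus $V$ is $X$-negligible.

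The ideal $\fq\La_\fq$ is generated by one of the finitely many $\fp_i$ together with at most $d$ further elements. So its minimal number of generators is bounded independently of $\fq$. It follows that $K=\bigoplus_\fq K_\fq$ is a bounded complex of flat modules. Its cohomology modules are direct summands of $V$. Lemma~\ref{lem:flat} gives $K\otimes_\La X\in\Dp$, which is the assertion.
\end{proof}

\subsection{The criterion}
We now prove the last part of the main theorem.

\begin{thm}\label{thm:comm}
For any complex $X$ of $\La$-modules, $c_X$ is an isomorphism if and only if $\RG_ZX\in\Dp$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:defect}, the complexes $X$ with $c_X$ invertible form a thick subcategory $\mathcal C$ of $\DM$. It contains $\Dp$. For $f\in\fa$, all local rings of $\La[1/f]$ are Gorenstein of dimension at most $d$. So $\Ext^n_\La(M,\La)[1/f]=0$ for $n>d$ and each finitely generated $M$. By Corollary~\ref{cor:Tor}, we have $X[1/f]\in\mathcal C$ for every $X$. In view of \eqref{equ:Cech}, $X$ lies in $\mathcal C$ if and only if $\RG_ZX$ does. This proves the ``if'' part.

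For the converse, we may replace $X$ by $\RG_ZX$. So assume that $X\in\mathcal C$ and that $X_\fq$ is acyclic for all $\fq\notin Z$. We have to show that $X\in\Dp$. By Proposition~\ref{prop:bound} and this assumption, there is an integer $b$ such that
\begin{equation}\label{equ:final}
H^i(K_\fp\otimes_\La X)=0\quad\text{for all $i<b$ and $\fp\in U(X)$.}
\end{equation}
Suppose that $U(X)\neq\Spec\La$, and let $\fq$ be minimal among the primes outside $U(X)$. Then $\fq\in Z$, so $K_\fq\otimes_\La X\in\Dp$ by Proposition~\ref{prop:point}. All the primes $\fp\subsetneq\fq$ satisfy \eqref{equ:final}. Lemma~\ref{lem:depth}, applied with a possibly smaller bound, gives $X_\fq\in\Dp$. This is a contradiction.

Hence \eqref{equ:final} holds for every prime. Applying Lemma~\ref{lem:depth} again, we obtain $H^i(X)_\fq=0$ for all $\fq$ and all $i<b$. Therefore $X\in\Dp$.
\end{proof}

\begin{cor}\label{cor:fg}
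Let $X$ be a complex of $\La$-modules.
\begin{enumerate}
\item If each $H^i(X)$ is finitely generated, then $c_X$ is an isomorphism if and only if the support of $H^i(X)$ is disjoint from $Z$ for $i\ll0$.
\item Let $\La$ be local and not Gorenstein. Assume that $\La$ is artinian or that each $H^i(X)$ is finitely generated. Then $c_X$ is an isomorphism if and only if $X\in\Dp$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If the support condition holds for $i\leq-n$, then $\RG_Z(\tau^{\leq-n}X)$ is acyclic at every prime. Hence $\RG_ZX\in\Dp$.

Conversely, assume that $\RG_ZX\in\Dp$, and let $\mathbf f=(f_1,\dots,f_e)$ generate $\fa$. By \eqref{equ:Cech}, we have $K(\mathbf f)\otimes_\La X\simeq K(\mathbf f)\otimes_\La\RG_ZX\in\Dp$. For any complex $Y$ and $f\in\La$, the module $H^i(Y)/fH^i(Y)$ embeds in $H^{i+1}(K(f)\otimes_\La Y)$. Let $\fq\in Z$. Using Nakayama's lemma $e$ times, we see that $H^i(X)_\fq\neq0$ implies $H^{i+e}(K(\mathbf f)\otimes_\La X)\neq0$. This gives the support condition.

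(2) If $\La$ is artinian, then $\RG_ZX\simeq X$. In the other case, apply (1) and note that the maximal ideal lies in $Z$ and in the support of every nonzero module.
\end{proof}

\begin{rem}
The invertibility of $c_X$ cannot be tested over the local rings of $\La$. Let $k$ be a field and $\La=k[t,x,y]/(x,y)^2$, so that $Z=\Spec\La$. Take distinct maximal ideals $\mathfrak m_0,\mathfrak m_1,\dots$ and put $X=\bigoplus_{n\geq0}\Sigma^n(\La/\mathfrak m_n)$. Each $X_\fq$ is bounded, so its comparison morphism over $\La_\fq$ is invertible. By Theorem~\ref{thm:comm}, $c_X$ is not.
\end{rem}

\end{document}
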